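# A short proof of the description of complex geodesics in the symmetrized bidisc

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the Pflug–Zwonek formulas for all complex geodesics of the symmetrized bidisc directly from the classical Schwarz lemma.

## 1. Introduction

The symmetrized bidisc $G_2$ entered function theory through the work of J. Agler and N. J. Young on spectral interpolation (see [Agl-You 1]). It is not biholomorphic to a convex domain, yet its Carathéodory distance equals its Lempert function (see [Agl-You 2], [Cos]). Its complex geodesics were listed by P. Pflug and W. Zwonek in [Pfl-Zwo], and in another form in [Agl-You 3] (see also [Agl-Lyk-You]). More general extremal discs were later studied by lifting them to a matrix ball (see [Kos]). For the related problem in the tetrablock see [Edi-Zwo].

Our aim is a short, self-contained proof of the main result of [Pfl-Zwo] (Theorem 2 below). The original proof discusses the zeros of a discriminant and the branches of its square root, and solves a three-point extremal problem. It continues with a perturbation argument and a computation based on an inequality from [Agl-McCar], and it invokes the equality of invariant functions mentioned above. We need none of these steps.

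Instead we differentiate a left inverse of the geodesic at one point. For a geodesic through the origin this leads to a holomorphic function that takes only real values, and its constancy gives the formula for the geodesic. For a geodesic that lifts to the bidisc, the symmetry of the left inverse forces both components of the lift to be automorphisms. The remaining results of [Pfl-Zwo] follow as Corollaries 3 and 4.

Several ingredients are borrowed. The division into two cases, the lifting and the model discs come from [Pfl-Zwo]. The function $\Phi$ used below and its rotations are due to Agler and Young, as is the Schwarz lemma at the origin of $G_2$ (see [Agl-You 1]). The fact about left inverses in the bidisc which we reprove in Section 5 is well known (see [Agl-McCar] and [Kos-Zwo, Section 1]). The symmetry of a lifted left inverse was used in [Kos-Zwo, Section 5] to study geodesics that had already been classified.

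## 2. Invariant functions, geodesics and left inverses

A general reference for this section is [Jar-Pfl]. We write $\mathbb D$ for the unit disc, $\mathbb T$ for its boundary and $\rho$ for the Poincaré distance. For $\alpha\in\mathbb D$ let $b_\alpha(\lambda):=\frac{\alpha-\lambda}{1-\bar\alpha\lambda}$. This is the involution of $\mathbb D$ exchanging $0$ and $\alpha$.

The *Carathéodory pseudodistance* and the *Lempert function* of a domain $\Omega\subset\mathbb C^n$ are
$$
\begin{aligned}
c_\Omega(x,y)&:=\sup\{\rho(F(x),F(y)):F\in\mathcal O(\Omega,\mathbb D)\},\\
\tilde k_\Omega(x,y)&:=\inf\{\rho(\lambda_1,\lambda_2):\varphi\in\mathcal O(\mathbb D,\Omega),\ \varphi(\lambda_1)=x,\ \varphi(\lambda_2)=y\}.
\end{aligned}
$$
One always has $c_\Omega\le\tilde k_\Omega$. A disc realizing the infimum is a *$\tilde k_\Omega$-geodesic* for $(x,y)$. A disc $\varphi\in\mathcal O(\mathbb D,\Omega)$ is a *complex geodesic* if $c_\Omega(\varphi(\lambda_1),\varphi(\lambda_2))=\rho(\lambda_1,\lambda_2)$ for all $\lambda_1,\lambda_2\in\mathbb D$.

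If $F\circ\varphi\in\operatorname{Aut}\mathbb D$ for some $F\in\mathcal O(\Omega,\mathbb D)$, then $\varphi$ is a complex geodesic by the Schwarz–Pick lemma. Conversely, for a complex geodesic $\varphi$ Montel's theorem gives $F\in\mathcal O(\Omega,\mathbb D)$ with $F(\varphi(0))=0$ and $F(\varphi(\frac12))=\frac12$. Then $F\circ\varphi=\operatorname{id}$ by the Schwarz lemma. We call such an $F$ a *left inverse* of $\varphi$.

## 3. The symmetrized bidisc and statement of results

Put $\pi(z,w):=(z+w,zw)$ and
$$
G_2:=\pi(\mathbb D^2),\qquad S:=\{\pi(z,z):z\in\mathbb D\}=\{(s,p)\in G_2:s^2=4p\}.
$$
Every $m\in\operatorname{Aut}\mathbb D$ induces an automorphism of $G_2$ preserving $S$, namely
$$
T_m(\pi(z,w)):=\pi(m(z),m(w)).
$$
For the rotation by $\omega\in\mathbb T$ we write $T_\omega(s,p)=(\omega s,\omega^2p)$. The discs $T_m\circ\varphi\circ a$, where $m,a\in\operatorname{Aut}\mathbb D$, will be called *equivalent* to $\varphi$. Equivalence preserves the class of complex geodesics.

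For $B\in\mathcal O(\mathbb D,\mathbb D)$ the mapping $\mu\mapsto\pi(B(\mu),B(-\mu))$ is even. Hence
$$
\varphi_B(\lambda):=\pi\big(B(\sqrt\lambda),B(-\sqrt\lambda)\big),\qquad\lambda\in\mathbb D,
$$
is a holomorphic disc in $G_2$. Clearly $\varphi_B(0)\in S$ and
$$
T_m\circ\varphi_B=\varphi_{m\circ B},\qquad \varphi_B(\sigma^2\lambda)=\varphi_{B(\sigma\,\cdot)}(\lambda),\quad\sigma\in\mathbb T.\tag{1}
$$

We begin with the geodesics through the origin.

**Theorem 1.** *Let $\varphi\in\mathcal O(\mathbb D,G_2)$ and $\varphi(0)=(0,0)$. Then $\varphi$ is a complex geodesic if and only if $\varphi=\varphi_B$ for a Blaschke product $B$ of degree one or two with $B(0)=0$.*

**Remark.** These Blaschke products are exactly the functions $\mu\mapsto\tau B_t(\sigma\mu)$, where $\tau,\sigma\in\mathbb T$, $t\in[0,1]$ and
$$
B_t(\mu):=\mu\,\frac{\mu-\sqrt t}{1-\sqrt t\,\mu}.
$$
Degree one corresponds to $B_1(\mu)=-\mu$. So by (1) the discs in Theorem 1 are exactly those obtained from
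$$
\psi_t(\lambda):=\varphi_{B_t}(\lambda)=\left(\frac{2(1-t)\lambda}{1-t\lambda},\ \frac{\lambda(\lambda-t)}{1-t\lambda}\right),\qquad t\in[0,1],\tag{2}
$$
by composing with some $T_\omega$ and a rotation of $\mathbb D$.

The main result is the following.

**Theorem 2** ([Pfl-Zwo, Theorem 2]). *A mapping $\varphi\in\mathcal O(\mathbb D,G_2)$ is a complex geodesic if and only if one of the following holds:*

(i) *$\varphi=\varphi_B\circ b_\alpha$, where $\alpha\in\mathbb D$ and $B$ is a Blaschke product of degree one or two;*

(ii) *$\varphi=\pi\circ(f_1,f_2)$, where $f_1,f_2\in\operatorname{Aut}\mathbb D$ and $f_1-f_2$ has no zero in $\mathbb D$.*

*The discs in* (i) *meet $S$, and the discs in* (ii) *omit $S$.*

**Corollary 3.** *A complex geodesic of $G_2$ extends holomorphically past $\overline{\mathbb D}$ and maps $\mathbb T$ into $\pi(\mathbb T^2)$. Its image omits $S$, meets $S$ in one point, or equals $S$. All three cases occur.*

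**Corollary 4.** *For every $x\in G_2\setminus\{(0,0)\}$ there is exactly one $\tilde k_{G_2}$-geodesic for $((0,0),x)$, up to automorphisms of $\mathbb D$. It is a complex geodesic.*

The proofs use a single auxiliary function,
$$
\Phi(s,p):=\frac{s-2p}{2-s},\qquad(s,p)\in G_2.
$$
Let $C(z):=\frac{1+z}{1-z}$, which maps $\mathbb D$ conformally onto the right half-plane. Then
$$
C\big(\Phi(\pi(z,w))\big)=\frac{1-zw}{(1-z)(1-w)}=\frac{C(z)+C(w)}2.\tag{3}
$$
Thus $\Phi$ is the arithmetic mean, read in the half-plane. In particular $\Phi\in\mathcal O(G_2,\mathbb D)$.

## 4. Proof of Theorem 1

We first find the discs through the origin that have $\Phi$ as a left inverse.

**Lemma 5.** *Let $\varphi=(s,p)\in\mathcal O(\mathbb D,G_2)$ and $\varphi(0)=(0,0)$. Then $\Phi\circ\varphi=\operatorname{id}$ if and only if $\varphi=\psi_t$ for some $t\in[0,1]$.*

*Proof.* For $\varphi=\psi_t$ we have $2-s=\frac{2(1-\lambda)}{1-t\lambda}$ and $s-2p=\frac{2\lambda(1-\lambda)}{1-t\lambda}$, so $\Phi\circ\psi_t=\operatorname{id}$.

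Conversely, assume that $\Phi\circ\varphi=\operatorname{id}$. Since $\varphi(0)=(0,0)$ and $|s|<2$, the function
$$
\Psi(\omega,\lambda):=\frac{s(\lambda)-2\omega p(\lambda)}{\lambda\,(2-\omega s(\lambda))}
$$
is holomorphic near $\overline{\mathbb D}\times\mathbb D$. For $\omega\in\mathbb T$ it equals $\Phi(T_\omega(\varphi(\lambda)))/(\omega\lambda)$. Hence $|\Psi|\le1$ on $\mathbb T\times\mathbb D$ by the Schwarz lemma, while $\Psi(1,\cdot)\equiv1$.

For each $\lambda$ the function $\theta\mapsto\operatorname{Re}\Psi(e^{i\theta},\lambda)$ therefore has a maximum at $\theta=0$. Its derivative there is $-\operatorname{Im}\partial_\omega\Psi(1,\lambda)$. So the holomorphic function $\partial_\omega\Psi(1,\cdot)$ is real-valued, and thus equal to a real constant $t$. The function $\Psi(\omega,0)=\frac12s'(0)-\omega p'(0)$ is affine in $\omega$, so it equals $1-t+t\omega$. Now $|\Psi(-1,0)|\le1$ gives $t\in[0,1]$.

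The identities $\Psi(1,\cdot)\equiv1$ and $\partial_\omega\Psi(1,\cdot)\equiv t$ read
$$
s-2p=\lambda(2-s),\qquad s^2-4p=t\lambda(2-s)^2.\tag{4}
$$
By the first equation $s^2-4p=(2-s)(2\lambda-s)$, so the second becomes
$$
2\lambda-s=t\lambda(2-s).\tag{5}
$$
Solving (5) for $s$, and then the first equation of (4) for $p$, we obtain (2). ∎

*Proof of Theorem 1.* By the Remark and Lemma 5, the listed discs are complex geodesics.

Conversely, let $F$ be a left inverse of $\varphi=(s,p)$, so that $F(0,0)=0$. The discs $\lambda\mapsto(2\lambda,\lambda^2)$ and $\lambda\mapsto(0,\lambda)$ lie in $G_2$. The Schwarz lemma along them gives $|\partial_sF(0,0)|\le\frac12$ and $|\partial_pF(0,0)|\le1$. Differentiating $F\circ\varphi=\operatorname{id}$ at $0$, we get for a suitable $\omega\in\mathbb T$
$$
1\le\tfrac12|s'(0)|+|p'(0)|=\left|\tfrac12s'(0)-\omega p'(0)\right|=\left|(\Phi\circ T_\omega\circ\varphi)'(0)\right|.
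$$
By the Schwarz lemma $\Phi\circ T_\omega\circ\varphi$ is a rotation $\lambda\mapsto\sigma\lambda$. Lemma 5 shows that $T_\omega(\varphi(\bar\sigma\lambda))=\psi_t(\lambda)$ for some $t\in[0,1]$, and the Remark finishes the proof. ∎

## 5. Proof of Theorem 2

The last sentence of the theorem is clear from the definition of $S$. We treat the two kinds of discs separately.

*Discs meeting $S$.* Let $\varphi$ be a complex geodesic with $\varphi(\alpha)=\pi(\beta,\beta)$. Theorem 1 applies to $T_{b_\beta}\circ\varphi\circ b_\alpha$, which therefore equals some $\varphi_B$. By (1) we get $\varphi=\varphi_{b_\beta\circ B}\circ b_\alpha$. Since $b_\beta\circ B$ is a Blaschke product of the same degree as $B$, (i) holds.

Conversely, a disc as in (i) is equivalent to $\varphi_{b_\beta\circ B}$ with $\beta:=B(0)$. This is a complex geodesic by Theorem 1.

*Discs omitting $S$.* ($\Rightarrow$) Let $\varphi=(s,p)$ omit $S$ and have a left inverse $F$. The function $s^2-4p$ has no zeros, so it has a holomorphic square root. Thus $\varphi=\pi\circ(f_1,f_2)$, where $f_{1,2}:=\frac12\big(s\pm\sqrt{s^2-4p}\big)$ belong to $\mathcal O(\mathbb D,\mathbb D)$ and $f_1-f_2$ has no zeros. Put
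$$
m_j:=b_{f_j(0)},\qquad u_j:=m_j\circ f_j,\qquad h(z,w):=F\big(\pi(m_1(z),m_2(w))\big).
$$
Then $u_1(0)=u_2(0)=0$ and $h\circ(u_1,u_2)=\operatorname{id}$. Let $A_1,A_2$ be the partial derivatives of $h$ at the origin. The Schwarz lemma for the functions $\lambda\mapsto h(\lambda,c\lambda)$, $|c|\le1$, and the chain rule give
$$
|A_1|+|A_2|\le1=A_1u_1'(0)+A_2u_2'(0).\tag{6}
$$

Suppose that $f_2\notin\operatorname{Aut}\mathbb D$. Then $|u_2'(0)|<1$ and $|u_1'(0)|\le1$, so (6) forces $A_2=0$ and $|A_1|=1$. By the equality case of the Schwarz lemma, $h(\lambda,c\lambda)=A_1\lambda$ for all $|c|\le1$. By the identity principle, $h(z,w)=A_1z$ on $\mathbb D^2$. This means that $F(\pi(z,w))=A_1m_1(z)$, which is impossible because the left side is symmetric in $z$ and $w$. Hence $f_2\in\operatorname{Aut}\mathbb D$, and likewise $f_1\in\operatorname{Aut}\mathbb D$.

($\Leftarrow$) Let $\varphi$ be as in (ii). The automorphism $m:=f_2\circ f_1^{-1}$ has no fixed point in $\mathbb D$, so it fixes a point of $\mathbb T$. After a reparametrization and a rotation $T_\omega$ we may assume that $\varphi(\lambda)=\pi(\lambda,m(\lambda))$ and $m(1)=1$. Then $C\circ m\circ C^{-1}$ is an automorphism of the right half-plane fixing $\infty$. So $C\circ m=aC+ib$ with $a>0$ and $b\in\mathbb R$. By (3),
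$$
C\circ\Phi\circ\varphi=\frac{(1+a)C+ib}2,
$$
which maps $\mathbb D$ conformally onto the right half-plane. Therefore $\Phi\circ\varphi\in\operatorname{Aut}\mathbb D$, and $\varphi$ is a complex geodesic. ∎

## 6. Proofs of the corollaries

*Proof of Corollary 3.* The first assertion follows from Theorem 2, since finite Blaschke products are holomorphic near $\overline{\mathbb D}$ and unimodular on $\mathbb T$. A geodesic meeting $S$ is equivalent to some $\psi_t$. By the second equation of (4), $\psi_t$ meets $S$ only at $\lambda=0$ when $t>0$, while $\psi_0$ parametrizes $S$. Any automorphism $m$ without fixed points in $\mathbb D$ gives the geodesic $\pi\circ(\operatorname{id},m)$, which omits $S$. ∎

*Proof of Corollary 4.* Write $x=(s,p)$. After a rotation we may assume that $|\Phi(T_\omega(x))|$, $\omega\in\mathbb T$, is largest at $\omega=1$. Then $\lambda_0:=\Phi(x)\ne0$, because $x\ne(0,0)$. The function
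$$
\Psi(\omega):=\frac{s-2\omega p}{\lambda_0(2-\omega s)}
$$
satisfies $|\Psi|\le1=\Psi(1)$ on $\mathbb T$. As in Lemma 5, $t:=\Psi'(1)$ is real, and (4) and (5) hold with $\lambda=\lambda_0$. Here $t\lambda_0\ne1$, since otherwise (5) would give $\lambda_0=1$. So $x$ is given by formula (2) at $\lambda_0$. Substituting, we get $\Psi(-1)=\frac{k+\lambda_0}{1+k\lambda_0}$ with $k:=1-2t$. Since
$$
|1+k\lambda_0|^2-|k+\lambda_0|^2=(1-k^2)(1-|\lambda_0|^2),
$$
the inequality $|\Psi(-1)|\le1$ gives $t\in[0,1]$.

Thus $x=\psi_t(\lambda_0)$ lies on a complex geodesic through the origin. In particular, $\tilde k_{G_2}((0,0),x)=\rho(0,\lambda_0)$ and $\psi_t$ is a $\tilde k_{G_2}$-geodesic for this pair. Any other one, say $\varphi$, can be parametrized so that $\varphi(0)=(0,0)$ and $\varphi(\lambda_0)=x$. Then $\Phi\circ\varphi$ fixes $0$ and $\lambda_0$, so it is the identity. By Lemma 5, $\varphi=\psi_{t'}$ for some $t'$, and the second equation of (4) at $\lambda_0$ gives $t'=t$. ∎

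**Remark.** Theorem 1 and Corollary 4 together give [Pfl-Zwo, Theorem 1]. The equality $c_{G_2}=\tilde k_{G_2}$ for arbitrary pairs of points ([Agl-You 2], [Cos]) has been neither used nor reproved here. Combined with it, Theorem 2 also lists all $\tilde k_{G_2}$-geodesics, as in [Pfl-Zwo].
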